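\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{m_{\mathrm H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bw}{\bar w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Hawking mass and global rigidity]{Hawking mass and global rigidity of minimal two-spheres in three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give global versions of two local theorems of M\'aximo and Nunes. In the deSitter-Schwarzschild manifold with neck radius $a$, slices maximize the Hawking mass among all graphs and all null-homologous surfaces if and only if $a^2\geqslant 3/(3+\sqrt2)$. They maximize it among all closed connected surfaces when $a$ is close to $1$. For every $a$, we determine exactly which slices are local maxima in the $C^0$ sense. We then prove local rigidity for maximizers that are only assumed to minimize area on one side, and we use the Hawking mass to characterize the closed three-manifolds covered by a deSitter-Schwarzschild manifold.
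\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the scalar curvature $R$ of a three-manifold restricts its area-minimizing surfaces, and the extremal cases tend to be rigid. Cai and Galloway \cite{CG} proved this for tori when $R\geqslant0$. For spheres and $R\geqslant2$, Bray, Brendle and Neves \cite{BBN} showed that a least area non-contractible sphere in a closed manifold has area at most $4\pi$, and that equality forces the universal cover to be the standard cylinder.

For spheres of smaller area the models are the deSitter-Schwarzschild metrics $g_a=dr^2+u(r)^2g_{\Sph^2}$ on $\R\times\Sph^2$. These are periodic, have $R=2$, and are indexed by the neck radius $a=\min u\in(0,1)$. The relevant functional is the \emph{Hawking mass}
\[
\mH(\Sigma)=\Big(\frac{|\Sigma|}{16\pi}\Big)^{1/2}\Big(1-\frac1{16\pi}\int_\Sigma H^2\,d\sigma-\frac{|\Sigma|}{12\pi}\Big).
\]
On every slice $\Sigma_r=\{r\}\times\Sph^2$ it takes the value $m=\frac a2(1-\frac{a^2}3)$.

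M\'aximo and Nunes \cite{MN} proved that slices maximize $\mH$ among graphs of small $C^2$-norm. They also proved that if $R\geqslant2$, a strictly stable minimal sphere which locally maximizes $\mH$ has a deSitter-Schwarzschild neighborhood. The latter theorem has been carried over to other curvature bounds \cite{BBC}, to charged data \cite{BBB} and to free boundaries \cite{BLS,LL}, always as a local statement about minimal surfaces. In the direction of the former, Koerber \cite{K} showed that the large Willmore-type spheres of an asymptotically Schwarzschild end maximize the Hawking mass among well-centered spheres of the same area. He also pointed out that spheres near the Schwarzschild horizon can have arbitrarily large mass. In the Schwarzschild manifold, outward-minimizing surfaces are handled by the flow of Huisken and Ilmanen \cite{HI}. See \cite{ABM} for the obstacles which that method meets when $R\geqslant2$.

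Our first result has no smallness assumption on the competitors. Unless we say otherwise, a \emph{surface} is closed, connected, embedded and of class $C^2$. A \emph{graph} is the graph of a $C^2$ function over a whole slice. Let
\[
a_*=\Big(\frac3{3+\sqrt2}\Big)^{1/2}=0.824\ldots
\]

\begin{theorem}\label{t1}
In $(\R\times\Sph^2,g_a)$ the following hold.
\begin{itemize}
\item[(i)] If $a\geqslant a_*$, every graph and every null-homologous surface satisfies $\mH\leqslant m$, with equality only for slices.
\item[(ii)] There is $a_0<1$ such that, if $a\geqslant a_0$, the same is true of every surface.
\item[(iii)] If $a<a_*$, some null-homologous sphere has $\mH>m$. If $a^2<3/(4+\sqrt3)$, so does some sphere isotopic to a slice.
\end{itemize}
\end{theorem}

\begin{remark}
By (iii), global maximality is false in the full range of $a$, and $a_*$ is optimal in (i). We expect that $a_0=a_*$ works in (ii), but we do not prove this, and our $a_0$ is not explicit. The missing case is that of non-graphical surfaces homologous to a slice. We also leave open whether all graphs satisfy $\mH\leqslant m$ when $a<a_*$.
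\end{remark}

Near a slice we can treat every $a$. Call $\Sigma_r$ a \emph{$C^0$-local maximum} in a class of surfaces if, for some $\epsilon>0$, each member of the class contained in $(r-\epsilon,r+\epsilon)\times\Sph^2$ is a slice or has $\mH<m$.

\begin{theorem}\label{t2}
Let $a\in(0,1)$ and $r\in\R$.
\begin{itemize}
\item[(i)] $\Sigma_r$ is a $C^0$-local maximum among graphs, and among surfaces of area at most $\lambda|\Sigma_r|$ for any fixed $\lambda<2$.
\item[(ii)] It is a $C^0$-local maximum among all surfaces if and only if either $u(r)>(4-\sqrt2)m$ or $u(r)=a=a_*$.
\item[(iii)] Among surfaces homologous to a slice, it is a $C^0$-local maximum if $u(r)>(3-1/\sqrt3)m$, and it is not if $u(r)<(3-1/\sqrt3)m$.
\end{itemize}
\end{theorem}

Both proofs are carried out in the standard cylinder, to which $g_a$ is conformal. There, an inverse mean curvature flow starting from a null-homologous surface stays connected until its area reaches $8\pi$. This is the origin of $a_*$.

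We turn to rigidity. In the next statement, ``locally'' refers to smoothly small normal graphs.

\begin{theorem}\label{t3}
Let $(M,g)$ be a three-manifold with $R\geqslant2$. Let $\Sigma$ be a smooth two-sided surface which locally maximizes $\mH$ and locally minimizes area on one side. Then a collar of $\Sigma$ on that side is
\begin{itemize}
\item[(i)] either foliated by minimal surfaces of area $|\Sigma|$;
\item[(ii)] or isometric to $([0,\epsilon)\times\Sph^2,dr^2+u^2g_{\Sph^2})$, where for $r>0$
\[
u'=\big(1-u^2/3-2\mH(\Sigma)/u\big)^{1/2}>0 .
\]
\end{itemize}
\end{theorem}

Here $\Sigma$ need not be minimal, and its topology is not prescribed. A strictly stable minimal sphere satisfies the area hypothesis on both sides and cannot satisfy (i), so the rigidity theorem of \cite{MN} is a special case.

Now let $M$ be closed and connected, with $\pi_2(M)\neq0$. Let $\cA$ be the least area of a non-contractible immersed sphere, and call spheres that attain it \emph{least area spheres}. Let $\cC$ be the set of non-contractible immersed spheres of constant mean curvature (CMC) that can be deformed to a stable minimal sphere through CMC immersions. Put
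\[
\cM=\sup_{\Sigma\in\cC}\mH(\Sigma),\qquad f(x)=\Big(\frac x{16\pi}\Big)^{1/2}\Big(1-\frac x{12\pi}\Big).
\]
Least area spheres exist and belong to $\cC$, so $\cM\geqslant f(\cA)$.

\begin{theorem}\label{t4}
Let $(M,g)$ be a closed connected three-manifold with $R\geqslant2$ and $\pi_2(M)\neq0$, whose universal cover is not foliated by least area spheres. Then $\cM=f(\cA)$ if and only if the universal cover is isometric to $(\R\times\Sph^2,g_a)$ for some $a\in(0,1)$.
\end{theorem}

In particular, $M$ is covered by a deSitter-Schwarzschild manifold if a strictly stable least area sphere maximizes $\mH$ among non-contractible spheres. The product $\Sph^1\times\Sph^2$ shows that the foliated case has to be set aside.

The proof extends the local model along CMC spheres, using a monotonicity that goes back to \cite{Bray,BBN,MN}. This works up to the slices of largest area, where the mean curvature changes sign and the monotonicity reverses. We get past them by a second area minimization.

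\section{Preliminaries}

The function $u$ is even and periodic. It increases from $a$ to its maximum $b$ on an interval $[0,r_b]$, and it is symmetric about $r_b$. It solves $(u')^2=P(u)$, where
\[
P(x)=1-\frac{x^2}3-\frac{2m}x,\qquad \mu:=\max P=1-(3m)^{2/3}.
\]
The positive zeros of $P$ are $a<1<b$, and $a^2+ab+b^2=3$. As $a$ increases to $1$, $b$ decreases to $1$ and $\mu$ decreases to $0$. Moreover, $a\geqslant a_*$ is equivalent to $b\leqslant\sqrt2\,a$. For a surface $\Sigma$, let
\[
q=\Big(\frac{|\Sigma|}{4\pi}\Big)^{1/2},\qquad w=\frac1{16\pi}\int_\Sigma H^2d\sigma,\qquad\text{so that}\quad \mH-m=\frac q2\,(P(q)-w).
\]

With $ds=dr/u$ we have $g_a=u^2\bar g$, where $\bar g=ds^2+g_{\Sph^2}$. Write $V=u'$. Then
\[
V^2=P(u)\leqslant\mu,\qquad \dot V:=\frac{dV}{ds}=\frac mu-\frac{u^2}3\geqslant\frac{1-b^2}2 .
\]
Through Section 4, gradients and Laplacians on $\Sigma$ are taken with respect to $\bar g$. Let $2h$ be the $\bar g$-mean curvature, let $c$ be the $\partial_s$-component of the $\bar g$-unit normal, and let $\av\phi=\frac1{4\pi}\int_\Sigma\phi\,d\bar\sigma$. Then $|\nabla s|^2=1-c^2$ and $\Delta s=-2hc$. We set
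\[
\bw=\av{h^2},\qquad z=\av1^{1/2},\qquad \tau=\av{1-c^2}.
\]
Note that $q^2=\av{u^2}$, and that $\tau=0$ only for slices. If $\Sigma$ is homologous to a slice, we orient it so that $\av c=1$.

\begin{lemma}\label{basic}
Every surface satisfies
\begin{gather}
w=\av{(h+Vc)^2}=\bw+\av{V^2c^2}+\av{\dot V(1-c^2)},\label{pyth}\\
\bw+\av{c^2}\geqslant1.\label{will}
\end{gather}
For $\sigma>0$, put $\ell=\log(u/\sigma)$, $E=\frac m\sigma(e^{2\ell}+2e^{-\ell}-3)$ and $\kappa=\frac m\sigma(e^{2\ell}-e^{-\ell})$. Then
\begin{equation}\label{master}
w-P(q)\geqslant\bw-\Big(1-\frac{3m}\sigma\Big)\big(1-\av{c^2}\big)-\av{Ec^2}-\av{\kappa(1-c^2)}.
\end{equation}
Finally, if $\mH(\Sigma)\geqslant m$, then
\begin{equation}\label{apriori}
w\leqslant P(q)\leqslant\mu,\qquad a\leqslant q\leqslant b,\qquad z\leqslant q/a,\qquad \sqrt{\bw}\leqslant\sqrt{P(q)}+\av{V^2c^2}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
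The conformal change gives $uH=2(h+Vc)$, and $2\av{hcV}=-\av{V\Delta s}=\av{\dot V|\nabla s|^2}$. This proves \eqref{pyth}. The same computation for the Euclidean metric $e^{2s}\bar g$ on $\R^3\setminus\{0\}$, for which $V=1$, shows that $4\pi(\bw+\av{c^2})$ is the Euclidean Willmore energy $\frac14\int H^2$. So \eqref{will} is Willmore's inequality.

Since $2/q\geqslant3/\sigma-q^2/\sigma^3$, we have
\[
P(q)\leqslant1-\frac{3m}\sigma+\av Y,\qquad Y=\frac{mu^2}{\sigma^3}-\frac{u^2}3 .
\]
Subtract this from \eqref{pyth}, and use $V^2-Y=1-3m/\sigma-E$ and $\dot V-Y=-\kappa$, to obtain \eqref{master}. The bounds \eqref{apriori} follow from $0\leqslant w\leqslant P(q)$, from $u\geqslant a$, and from the triangle inequality in \eqref{pyth}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We begin with an estimate that needs only integral control of the surface. It uses the theorem of De Lellis and M\"uller \cite{DM1,DM2}, which also plays a role in \cite{K}: if smooth spheres of area $4\pi$ in $\R^3$ satisfy $\int|\mathring A|^2\to0$, then they have conformal parametrizations $\psi_j$ with $\psi_j-p_j\to\mathrm{id}$ in $W^{2,2}(\Sph^2)$ for suitable $p_j\in\R^3$, and the conformal factors tend uniformly to $1$.

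\begin{proposition}\label{near}
Given $a_1\in(0,1)$, there is $\eta>0$ with the following property. If $a\geqslant a_1$, $\bw<\eta$ and $z<1+\eta$, then $w-P(q)\geqslant\eta\tau$.
\end{proposition}

\begin{proof}
By approximation it suffices to treat smooth surfaces. Suppose there are counterexamples $(a_j,\Sigma_j)$ for $\eta=1/j$. They are not slices, so $\tau>0$. By \eqref{will}, $z\to1$ and $\tau\to0$, and the Euclidean Willmore energy tends to $4\pi$. Surfaces of positive genus have energy at least $2\pi^2$ by \cite{MaNe}. So $\Sigma_j$ is eventually a sphere, and $\int|\mathring A|^2\to0$ by Gauss-Bonnet.

Dilations of $\R^3$ are isometries of $\bar g=|x|^{-2}dx^2$. Normalize the Euclidean area to $4\pi$, and take $\psi_j$ and $p_j$ as above. The points $p_j$ are bounded, because $z\to1$. If a subsequence converged to $p\neq0$, Fatou's lemma would bound $\liminf\tau$ from below by the value of $\tau$ for the unit sphere about $p$, which is positive. Hence $p_j\to0$. It follows that $\Sigma_j$ encloses the origin, that the oscillation of $s$ on $\Sigma_j$ tends to $0$, and that $\psi_j^*\bar g=e^{o(1)}g_{\Sph^2}$. In particular, the first nonzero eigenvalue of the Laplacian tends to $2$, and the $W^{1,1}$-$L^2$ Poincar\'e-Sobolev inequality holds uniformly.

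Let $Q=\av{(1-c)^2}$. Since $\av c=1$,
\[
1-\av{c^2}=\tfrac12(\tau-Q),\qquad z^2-1=\av{1-c}=\tfrac12(\tau+Q).
\]
The $\bar g$-second fundamental form $\bar A$ satisfies $|\nabla c|\leqslant|\bar A|\sqrt{1-c^2}$. By the Gauss equation and Gauss-Bonnet, $\av{|\bar A|^2}=4\bw+2\av{c^2}-2\to0$. Therefore
\[
Q\leqslant C\av{|\nabla c|}^2+C\av{1-c}^2\leqslant o(1)\tau+C(\tau+Q)^2 .
\]
As $\tau+Q\to0$, this gives $Q=o(\tau)$.

Choose $\sigma\in[a,b]$ with $\av\ell=0$. Then $\ell\to0$ uniformly, so $\kappa=o(1)$ and $E=(3+o(1))\frac m\sigma\ell^2$. Also
\[
\av{\ell^2}\leqslant(\tfrac12+o(1))\av{|\nabla\ell|^2}\leqslant(\tfrac\mu2+o(1))\tau .
\]
Now \eqref{will} and \eqref{master} give
\[
w-P(q)\geqslant\frac{3m}{2\sigma}\big(1-\mu-o(1)\big)\tau .
\]
Both $m/\sigma$ and $1-\mu$ have positive lower bounds depending only on $a_1$. This is a contradiction.
\end{proof}

The next proposition concerns the cylinder alone.

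\begin{proposition}\label{imcf}
A null-homologous surface with $z<\sqrt2$ satisfies
\[
\bw\geqslant\omega(z):=1-\frac{z^2}3-\frac{\sqrt2}{3z}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is smooth. It bounds a bounded connected open set $\Omega$. Fix a smooth function $\lambda\geqslant1$ with $\lambda(x)=1$ for $x\leqslant0$ and $\lambda(x)=x$ for large $x$. For large $T$, we work in the metric $ds^2+\lambda(|s|-T)^2g_{\Sph^2}$, which has two Euclidean ends.

We use the following facts about the weak inverse mean curvature flow of $\Omega$; see \cite[\S1, Theorem 3.1, Lemma 4.2, \S5]{HI}. The flow starts from the minimizing hull of $\Omega$. The boundary $\Sigma'$ of the hull is $C^{1,1}$, and neither its area nor its $\int H^2$ exceeds that of $\Sigma$. The flow consists of increasing bounded connected sets $\Omega_t$, whose complements have no bounded components. The boundaries $N_t$ are $C^{1,\alpha}$, with $|N_t|=e^t|\Sigma'|$. For almost every $t$, their mean curvature is bounded in terms of $\Sigma$ and the local geometry, hence independently of $T$. Finally, in the integrated sense and starting from $\Sigma'$,
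\begin{equation}\label{growth}
\frac d{dt}\int_{N_t}H^2\leqslant4\pi\chi(N_t)-\frac12\int_{N_t}H^2-\int_{N_t}R .
\end{equation}

We claim that $N_t$ is connected while $|N_t|<8\pi$. Otherwise, since the ambient manifold is simply connected, the complement of $\Omega_t$ would have two components, one for each end. Two components of $N_t$ would then separate the ends. Each would project onto $\Sph^2$, and so have area at least $4\pi$. This proves the claim.

The bounds on area and mean curvature, with the monotonicity formula, now bound the diameter of $N_t$ independently of $T$. For large $T$, the flow therefore stays in the cylindrical region while $|N_t|<8\pi$. There $R=2$, and $\chi(N_t)\leqslant2$, so \eqref{growth} shows that the Hawking mass for $\bar g$ is nondecreasing. Letting $|N_t|\uparrow8\pi$, we find that the mass of $\Sigma'$ is at most $f(8\pi)=\sqrt2/6$. In other words $\bw'\geqslant\omega(z')$, where primes refer to $\Sigma'$.

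The function $\omega$ attains its maximum $1-z_0^2$ at $z_0=2^{-1/6}$, and decreases afterwards. If $z'\geqslant z_0$, then $\bw\geqslant\omega(z')\geqslant\omega(z)$. If $z'<z_0$, then \eqref{will} gives $\bw\geqslant\bw'\geqslant1-z_0^2\geqslant\omega(z)$.
\end{proof}

For graphs we have $c>0$, and $c\,d\bar\sigma/4\pi$ projects to the uniform probability measure on $\Sph^2$.

\begin{lemma}\label{tilt}
For a graph and a continuous function $k\geqslant0$ of $s$,
\[
(1-4\bw)\,\tau\leqslant2\bw,\qquad(1-4\bw)\av{k(1-c^2)}\leqslant4\bw\av{kc}.
\]
\end{lemma}

\begin{proof}
For a regular value $t$ attained by $s$, let
\[
\alpha(t)=\av{c\,1_{\{s<t\}}},\qquad F(t)=\frac1{4\pi}\int_{\{s=t\}}|\nabla s|,\qquad \Lambda(t)=\frac1{4\pi}\mathrm{length}\{s=t\}.
\]
The isoperimetric inequality on $\Sph^2$ gives $\Lambda^2\geqslant\alpha(1-\alpha)$. The divergence theorem gives $F(t)=-2\av{hc\,1_{\{s<t\}}}$.

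Take the conditional expectation of $-2h$ given $s$, with respect to the above probability measure, and compose it with the quantile function of $s$. Let $G$ be the primitive of the resulting function on $[0,1]$, with $G(0)=0$. Then
\[
G(1)=0,\qquad G(\alpha(t))=F(t),\qquad\int_0^1(G')^2\leqslant4\av{h^2c}\leqslant4\bw .
\]
For functions vanishing at both endpoints,
\[
\frac{G(x)^2}{x(1-x)}\leqslant\int_0^1(G')^2,\qquad\int_0^1\frac{G(x)^2}{x(1-x)}\,dx\leqslant\frac12\int_0^1(G')^2 .
\]
The first is the Cauchy-Schwarz inequality. The second holds because $x(1-x)$ is a positive solution of $-y''=2y/(x(1-x))$.

Put $\phi=F^2/\Lambda^2$ at regular values and $\phi=0$ elsewhere. Thus $\phi\leqslant4\bw$ and $\av{\phi(s)c}\leqslant2\bw$. By Cauchy-Schwarz, $F\leqslant\frac\phi{4\pi}\int_{\{s=t\}}|\nabla s|^{-1}$. The coarea formula and $1\leqslant c+(1-c^2)$ yield
\[
\av{k(1-c^2)}\leqslant\av{k\phi}\leqslant\av{k\phi c}+4\bw\av{k(1-c^2)}.
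\]
Both inequalities follow, the first with $k=1$.
\end{proof}

The counterexamples are stacked copies of a slice joined by catenoidal necks. For $n\geqslant2$, define
\begin{equation}\label{Dn}
D_n(u)=P(\sqrt n\,u)-nP(u)=(n-1)\Big(\frac{\beta_nm}u-1\Big),\qquad\beta_n=2+\frac2{n+\sqrt n},
\end{equation}
and set $D_1=0$. The numbers $\beta_n$ decrease, with $\beta_2=4-\sqrt2$ and $\beta_3=3-1/\sqrt3$.

\begin{lemma}\label{necks}
Let $n\in\{2,3\}$ and $u(r)<\beta_nm$. Then every neighborhood of $\Sigma_r$ contains a smooth embedded sphere with $\mH>m$. It is null-homologous if $n=2$, and isotopic to a slice if $n=3$.
\end{lemma}

\begin{proof}
Write $\Sigma_r=\{s=s_0\}$, and let $\psi$ be the distance from the north pole of $\Sph^2$. Fix a smooth nondecreasing function $\xi(\psi)$ which equals $\psi$ for $\psi\leqslant1$ and is constant for $\psi\geqslant3/2$. The two graphs
\[
s=s_0\pm\epsilon\operatorname{arccosh}(\xi(\psi)/\epsilon),\qquad\psi\geqslant\epsilon,
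\]
form a smooth null-homologous sphere. Where $\psi\leqslant1$ the profile is a catenary, so $\sqrt{1-c^2}=\epsilon/\psi$ and $|2h|=\frac\epsilon\psi|\cot\psi-\frac1\psi|\leqslant\epsilon$. Where $\psi\geqslant1$, the first two derivatives of the height are $O(\epsilon)$. Hence $\bw\to0$, $\tau\to0$ and $z^2\to2$ as $\epsilon\to0$.

Near the equator the two sheets are flat, at heights $s_0\pm\delta$. For $n=3$, keep the northern half and add a flat hemisphere at height $s_0-3\delta$. In the south, use a flat hemisphere at height $s_0+\delta$, and join the two lower sheets by a reflected copy of the neck. The profile is an embedded arc from one polar axis to the other, so this sphere is isotopic to a slice. Here $\bw,\tau\to0$ and $z^2\to3$.

In both cases, \eqref{pyth} gives $P(q)-w\to D_n(u(r))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $a/m=6/(3-a^2)$, the inequality $a<\beta_nm$ is equivalent to $a^2<3/(n+\sqrt n+1)$. So Lemma \ref{necks} proves (iii).

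From now on suppose that $\mH(\Sigma)\geqslant m$. By \eqref{apriori}, $z\leqslant b/a$ and $\bw\leqslant\mu(1+z)^2$. For $a$ close to $1$, Proposition \ref{near} applies and gives $\tau=0$. This proves (ii). It remains to prove (i), so let $a\geqslant a_*$.

\smallskip
\emph{Null-homologous surfaces.} Put $y=q/a$. By \eqref{apriori} and $a\leqslant u\leqslant\sqrt2a$, both $y$ and $y/z$ lie in $[1,\sqrt2]$. In particular $z\geqslant1/\sqrt2$. Also $d:=\sqrt2-z>0$, since $z=\sqrt2$ would force $u\equiv a$ on $\Sigma$. For $t\in[1,\sqrt2]$,
\[
P(at)=1-\frac1t-\frac{a^2}3\Big(t^2-\frac1t\Big)\leqslant(\sqrt2-t)\,p_1(t)=(t-1)\,p_2(t),
\]
where the right side is the value for $a=a_*$, and
\[
p_1(t)=\frac{t+\sqrt2-(1+\sqrt2)/t}{3+\sqrt2},\qquad p_2(t)=\frac{(2+\sqrt2)/t-t-1}{3+\sqrt2}.
\]
On this interval $p_1'\geqslant\frac12$ and $p_2'\leqslant-\frac12$. Moreover, $p_1(\sqrt2)+\sqrt2\,p_2(1)=1/\sqrt2$ and $p_2(1)>0.3$.

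The function $x\mapsto P(\sqrt x)$ is concave, so $\av{V^2c^2}\leqslant\av{P(u)}\leqslant z^2P(q/z)$. Using \eqref{apriori} and then Cauchy-Schwarz,
\begin{align*}
\bw&\leqslant\Big(\sqrt{(\sqrt2-y)\,p_1(y)}+\sqrt{(y-z)\,z\,p_2(y/z)}\Big)^2\\
&\leqslant d\,\big(p_1(y)+z\,p_2(y/z)\big)\leqslant d\,\big(p_1(\sqrt2)+z\,p_2(1)-\tfrac d2\big)\leqslant\frac d{\sqrt2}-0.8\,d^2 .
\end{align*}
On the other hand, Proposition \ref{imcf} gives
\[
\bw\geqslant\omega(z)=\frac d{\sqrt2}-\Big(\frac13+\frac1{3\sqrt2\,z}\Big)d^2\geqslant\frac d{\sqrt2}-\frac23\,d^2 .
\]
This is a contradiction.

\smallskip
\emph{Graphs.} By monotonicity in $a$ and evaluation at $a_*$,
\[
\mu\leqslant0.03,\qquad\tfrac12(b^2-1)\leqslant0.18,\qquad m/a\leqslant0.39 .
\]
Since $\av{c^2}\leqslant1$, \eqref{apriori} gives $\bw\leqslant4\mu\leqslant0.12$. Then $\tau\leqslant0.47$ by Lemma \ref{tilt}. Next, \eqref{pyth} gives $\bw\leqslant0.03+0.18\tau$. Together with $\tau\leqslant(2+4\tau)\bw$, this yields
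\[
0.72\tau^2-0.52\tau+0.06\geqslant0 .
\]
The left side is negative on $[0.145,0.47]$. Therefore
\[
\tau\leqslant0.145,\qquad1-4\bw\geqslant0.775,\qquad\tau\leqslant2.6\,\bw .
\]

Choose $\sigma\in[a,b]$ with $\av{\ell c}=0$. For the uniform probability measure on $\Sph^2$, the isoperimetric inequality, the coarea formula and Minkowski's inequality show that a function of mean zero has $L^2$-norm at most the $L^1$-norm of its gradient. Apply this to $\ell$, and use $z^2=1+\av{1-c}\leqslant1+\tau$:
\[
\av{\ell^2c}\leqslant\big\langle|V|\sqrt{1-c^2}\big\rangle^2\leqslant\mu z^2\tau\leqslant0.035\,\tau .
\]
Thus $\av{\ell^2c}\leqslant0.091\,\bw$ and $\av{|\ell|c}\leqslant0.072$.

As $|\ell|\leqslant\log\sqrt2$ and $m/\sigma\leqslant0.39$, Taylor's theorem gives $E\leqslant2\ell^2$ and $\kappa_+\leqslant2\ell_+$. Hence $\av{Ec^2}\leqslant0.19\,\bw$. Since $2\av{\ell_+c}=\av{|\ell|c}$, Lemma \ref{tilt} gives
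\[
\av{\kappa(1-c^2)}\leqslant\frac{4\cdot0.072}{0.775}\,\bw\leqslant0.38\,\bw .
\]
Finally, $0\leqslant1-\av{c^2}\leqslant\bw$ by \eqref{will}, and $1-3m/\sigma\leqslant1-3m/b=\frac12(b^2-1)$. So \eqref{master} implies
\[
0\geqslant w-P(q)\geqslant(1-0.18-0.19-0.38)\,\bw .
\]
Thus $\bw=0$. Then $\tau=0$, and $\Sigma$ is a slice.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Suppose that surfaces $\Sigma_j$, none of them a slice, have $\mH\geqslant m$ and lie in slabs shrinking to $\Sigma_r=\{s=s_0\}$. By \eqref{apriori}, $\bw$ is bounded, and $z$ is bounded above and away from $0$. Hence
\[
\tau=2\av{hc\,(s-s_0)}\to0 .
\]
By Allard's compactness theorem \cite{A}, a subsequence converges to an integral varifold supported in $\Sigma_r$, with mean curvature in $L^2$. Testing the first variation with tangential fields shows that the multiplicity lies in $W^{1,1}(\Sigma_r)$. Being integer-valued, it is a constant $n\geqslant1$, and $z^2\to n$.

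By \eqref{pyth} and $w\leqslant P(q)$,
\[
0\leqslant\limsup\bw\leqslant D_n(u(r)).
\]
If $n=1$, then $\bw\to0$, and Proposition \ref{near} shows that $\Sigma_j$ is eventually a slice. We conclude from \eqref{Dn} that
\begin{equation}\label{mult}
n\geqslant2\qquad\text{and}\qquad u(r)\leqslant\beta_nm .
\end{equation}
We also use a theorem of White \cite{W}: when closed surfaces converge as varifolds with bounded first variation, the associated mod $2$ cycles converge to the mod $2$ reduction of the limit. Thus, for large $j$, $\Sigma_j$ is null-homologous exactly when $n$ is even.

For graphs, $z^2\leqslant1+\tau$, so $n=1$. The area bound in (i) also forces $n=1$. This proves (i). For surfaces homologous to a slice, $n$ is odd, so (iii) follows from \eqref{mult} and Lemma \ref{necks}.

In the same way, (ii) follows when $u(r)\neq\beta_2m$. Suppose that $u(r)=\beta_2m$. If $u(r)>a$, there are slices of smaller radius arbitrarily close to $\Sigma_r$, and Lemma \ref{necks} applies to them. If $u(r)=a$, then $a=a_*$, and \eqref{mult} forces $n=2$. The surfaces $\Sigma_j$ are then null-homologous, contrary to Theorem \ref{t1}(i). \qed

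\section{Stability and monotonicity of the Hawking mass}

Let $(M,g)$ have $R\geqslant2$. In this section surfaces are smooth and two-sided, and they may be immersed. Let $L=\Delta+\Ric(\nu,\nu)+|A|^2$ be the Jacobi operator, and let $\lambda_1$ be the first eigenvalue of $-L$. For a family $\Sigma(t)$ with normal speed $\rho>0$, define
\[
\cE=4\pi-2\pi\chi(\Sigma)+\int_{\Sigma(t)}\Big(|\nabla\log\rho|^2+\tfrac12|\mathring A|^2+\tfrac12(R-2)\Big)\geqslant0 .
\]
The formulas relating $\cE$ to the Hawking mass are in the Appendix.

\begin{lemma}\label{warped}
If the surfaces $\Sigma(t)$ have constant mean curvature and $\cE=0$ for $t\in[0,\epsilon)$, then they are equidistant spheres. The metric they sweep out is $dr^2+u(r)^2g_{\Sph^2}$, with scalar curvature $2$.
\end{lemma}

\begin{proof}
The leaves are umbilic spheres, $R=2$ along them, and $\rho$ is constant on each. So the metric is a warped product over $\Sigma(0)$. The identity $H'=-L\rho$ makes $\Ric(\nu,\nu)$ constant on each leaf. By the Gauss equation the leaves are round.
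\end{proof}

Let $\Sigma$ be a stable minimal surface with first eigenfunction $\varphi>0$. The map $(v,k)\mapsto(-Lv-k,\int v\varphi)$, where $k\in\R$, is an isomorphism between the usual H\"older spaces. The implicit function theorem therefore gives a family $\Sigma(t)$ of CMC normal graphs of functions $v_t$, with $v_0=0$ and $\int v_t\varphi=t$. At $t=0$ we have $-L\rho=H'(0)=\lambda_1/\int\varphi$. It follows that $\rho>0$, by the maximum principle if $\lambda_1>0$, and because $\rho$ is a multiple of $\varphi$ if $\lambda_1=0$. In particular, \eqref{Hprime} gives $|\Sigma|\leqslant4\pi$, with strict inequality if $\lambda_1>0$.

\begin{lemma}\label{start}
Suppose that $\mH(\Sigma(t))\leqslant\mH(\Sigma)$ for small $t\geqslant0$.
\begin{itemize}
\item[(a)] If $\lambda_1>0$, then for small $t\geqslant0$ the family sweeps out $([0,\epsilon)\times\Sph^2,g_a)$, where $4\pi a^2=|\Sigma|$.
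\item[(b)] If $\lambda_1=0$ and $|\Sigma(t)|\geqslant|\Sigma|$ for small $t\geqslant0$, then these surfaces are minimal and have area $|\Sigma|$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is essentially the theorem of \cite{MN}. For small $t>0$ both $H$ and $H'$ are positive. By Cauchy-Schwarz, both terms in the bracket of \eqref{mprime} are nonnegative. So the mass is constant and $\cE=0$. Now apply Lemma \ref{warped} and uniqueness for the differential equation $R=2$.

For (b), let $y(t)=|\Sigma(t)|-|\Sigma|\geqslant0$. Then $y'=H\int\rho$ and $y(0)=y'(0)=y''(0)=0$. It suffices to prove that $y$ vanishes for small $t\geqslant0$. If $|\Sigma|=4\pi$, then \eqref{Hprime} gives $H'\leqslant0$. Hence $y'\leqslant0$ and $y=0$.

If $|\Sigma|<4\pi$, then $f'(|\Sigma|)>0$, and the hypothesis on the mass gives $y\leqslant C(y')^2$. Let $B=\max_{[0,2\delta]}|y''|$, which we may assume is positive. For $t\in[0,\delta]$, the point $t-y'(t)/B$ lies in $[0,2\delta]$. Taylor's formula at that point gives Glaeser's inequality $(y')^2\leqslant2By$. Thus $y\leqslant2CBy$ on $[0,\delta]$. Since $B\to0$ as $\delta\to0$, we get $y=0$.
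\end{proof}

On a slice of $g_a$ we have $H=2u'/u$ and $L=\Delta-H'$, where
\begin{equation}\label{gap}
H'+\frac2{u^2}=\frac{6m}{u^3}>0 .
\end{equation}
Hence $-L$ is positive on functions of mean zero. By the implicit function theorem, the CMC graphs near a slice form a single one-parameter family, and its initial speed can be taken to be $\rho=1$. This remains true for any immersed sphere with the same induced metric, mean curvature and Jacobi operator.

\begin{proposition}\label{static}
Let $M$ be complete, and let $\Sigma$ be a strictly stable minimal sphere of area $4\pi a^2$. Suppose that no sphere joined to $\Sigma$ through CMC immersions has larger Hawking mass. Then the normal exponential map is a local isometry
\[
\Phi_\Sigma:([-r_b,r_b]\times\Sph^2,g_a)\to M .
\]
\end{proposition}

\begin{proof}
Let $r_1\leqslant r_b$ be maximal such that $\Phi_\Sigma^*g=g_a$ on $[0,r_1]\times\Sph^2$. By Lemma \ref{start}(a), $r_1>0$. Suppose that $r_1<r_b$. The sphere at $r_1$ has $H>0$ and mass $\mH(\Sigma)$, and it lies in a CMC family $\Sigma(t)$ with initial speed $1$.

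Let $\bar\rho$ be the mean of $\rho$, and let $u=u(r_1)$. As $t\to0$, the Poincar\'e inequality gives
\[
0\leqslant\int\rho\int\rho^{-1}-|\Sigma(t)|^2=|\Sigma(t)|\int\frac{(\rho-\bar\rho)^2}{\rho\bar\rho}\leqslant\Big(\frac{u^2}2+o(1)\Big)|\Sigma(t)|\,\cE .
\]
By \eqref{gap}, the bracket in \eqref{mprime} is therefore at least
\[
\big(\min\{1,3m/u\}-o(1)\big)\,|\Sigma(t)|\,\cE .
\]
The mass cannot increase, so $\cE=0$ for small $t\geqslant0$. Lemma \ref{warped} now extends the model beyond $r_1$, a contradiction. The other side of $\Sigma$ is treated in the same way.
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\nu$ point to the minimizing side, so that $H\geqslant0$. As in \cite[Proposition 3.1]{MN}, the Euler-Lagrange equation of $\mH$ has the form $\Delta H+QH=0$ with $Q$ smooth. By the maximum principle, either $H\equiv0$ or $H>0$.

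If $H\equiv0$, varying by the positive first eigenfunction shows that $\Sigma$ is stable. Lemma \ref{start} then gives (i) or (ii). If $H>0$, run the smooth inverse mean curvature flow for a short time. Maximality and \eqref{geroch} force $\cE=0$. In particular $H=1/\rho$ is constant on each leaf, and Lemma \ref{warped} applies. The equation for $u'$ expresses the constancy of the mass.
\end{proof}

For Theorem \ref{t4} we use the following results of Meeks and Yau \cite{MY1,MY2}. A compact three-manifold with $\pi_2\neq0$ and empty or mean convex boundary contains a non-contractible sphere of least area. Each such sphere is a minimal embedding or a double cover of an embedded projective plane, and any two have disjoint or equal images. Their lifts to the universal cover are therefore embedded, and are pairwise disjoint or equal. We write $\tilde M$ for the universal cover of $M$.

\begin{proof}[Proof of Theorem \ref{t4}]
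Suppose first that $\tilde M=(\R\times\Sph^2,g_a)$. A non-contractible sphere projects onto $\Sph^2$, so $\cA=4\pi a^2$. On a stable minimal sphere, each rotation of $\Sph^2$ induces a Jacobi field, which vanishes where $r$ is largest. By stability it vanishes identically. Hence the sphere is a slice. Along a path of CMC immersions, being a slice is a closed condition, and it is open by the uniqueness noted after \eqref{gap}. So $\cC$ consists of slices, and $\cM=m=f(\cA)$.

Conversely, suppose that $\cM=f(\cA)$. A non-contractible stable minimal sphere has area in $[\cA,4\pi]$, and $f$ is strictly increasing on $(0,4\pi]$. Consequently,
\begin{equation}\label{allmin}
\text{every non-contractible stable minimal sphere has area }\cA .
\end{equation}

\emph{Step 1: least area spheres are strictly stable.} If one of them has $\lambda_1=0$, apply Lemma \ref{start}(b) on both sides. It shows that a neighborhood of this sphere in $\tilde M$ is foliated by least area spheres. These have $\lambda_1=0$, since $\rho$ is a positive Jacobi field. So the union of the least area spheres with $\lambda_1=0$ is open in $\tilde M$. It is also closed, by the area bound and Schoen's curvature estimate for stable minimal surfaces \cite{S}. Least area spheres would then foliate $\tilde M$, which we have excluded.

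\emph{Step 2: the model regions.} Let $4\pi a^2=\cA$. For each least area sphere $\Sigma\subset\tilde M$, Proposition \ref{static} gives a local isometry $\Phi_\Sigma$. The traceless Ricci tensor of $g_a$ has norm $\sqrt6\,m/u^3$. Thus, on the image of $\Phi_\Sigma$, both $u$ and its gradient are determined by $g$.

Suppose that $\Phi_\Sigma(r,x)=\Phi_{\Sigma'}(r',x')$ with $|r'|<r_b$. Then $|r|=|r'|$. Following $-\nabla u$ leads along the same geodesic to a point of $\Sigma\cap\Sigma'$. Hence $\Sigma=\Sigma'$ and $(r,x)=(r',x')$. The open regions $\Phi_\Sigma(\{|r|<r_b\})$ are therefore embedded and pairwise disjoint, and they miss all the boundary spheres $\Phi_\Sigma(\{r=\pm r_b\})$. They form a locally finite family, since they have a fixed volume and bounded diameter.

If two boundary points have the same image, the corresponding boundary spheres are tangent there, with their regions on opposite sides. Being totally geodesic, the two spheres have the same image, and the regions are glued along it. So the union $U$ of the closed regions is a closed domain in $\tilde M$, invariant under deck transformations. Its boundary consists of the unglued boundary spheres. These are embedded, totally geodesic and non-contractible, and on them $\Ric(\nu,\nu)=1-b^{-2}>0$.

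\emph{Step 3: $U=\tilde M$.} Otherwise, let $\tilde N$ be the closure of a component of $\tilde M\setminus U$, and let $N$ be its image in $M$. Then $N$ is compact, with totally geodesic boundary. Since $\tilde N$ is obtained by cutting $\tilde M$ along spheres, it is simply connected, and $\pi_2(N)\neq0$.

Let $S$ be a sphere of least area among those that are non-contractible in $N$. It cannot lie in $\partial N$, because pushing $\partial N$ inward decreases area. By the maximum principle $S$ lies in the interior of $N$, so it is a stable minimal sphere of $M$.

We claim that its lift $\tilde S\subset\tilde N$ is non-contractible in $\tilde M$. If not, $\tilde S$ bounds a compact domain $D\subset\tilde M$. A boundary sphere of $\tilde N$ contained in $D$ would itself bound a compact domain, and would be contractible by the Hurewicz theorem. Hence $D\subset\tilde N$. By the same theorem $\tilde S$ is then contractible in $\tilde N$, which is false. This proves the claim. Now \eqref{allmin} shows that $\tilde S$ is a least area sphere. So $\tilde S\subset U$, a contradiction.

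Every boundary sphere is thus glued to another. Since $g_a$ is symmetric about $r_b$, the map $\Phi_\Sigma$ continues through the successive regions to a local isometry $(\R\times\Sph^2,g_a)\to\tilde M$. Its domain is complete and its target is simply connected, so it is an isometry.
\end{proof}

\section{Appendix}

We record the variation formulas used above. Let $\Sigma(t)$ have normal speed $\rho>0$ and area $\mathsf a(t)$. Our signs are $\partial_t\,d\sigma=H\rho\,d\sigma$ and $\partial_tH=-L\rho$. The Gauss equation reads
\[
\Ric(\nu,\nu)+|A|^2=\tfrac12R-K+\tfrac34H^2+\tfrac12|\mathring A|^2 .
\]
Divide $\partial_tH=-L\rho$ by $\rho$, as in \cite{MM}, then integrate by parts and apply Gauss-Bonnet. This gives
\begin{equation}\label{Hprime}
\int\rho^{-1}\,\partial_tH=4\pi-\mathsf a-\frac34\int H^2-\cE .
\end{equation}

If each $\Sigma(t)$ has constant mean curvature, direct differentiation yields
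\[
32\pi^{3/2}\mathsf a^{1/2}\,\frac d{dt}\mH=H\Big[\Big(4\pi-\mathsf a-\frac34H^2\mathsf a\Big)\int\rho-\mathsf a^2H'\Big].
\]
Substituting \eqref{Hprime}, we obtain
\begin{equation}\label{mprime}
32\pi^{3/2}\mathsf a^{1/2}\,\frac d{dt}\mH=H\Big[H'\Big(\int\rho\int\rho^{-1}-\mathsf a^2\Big)+\cE\int\rho\Big].
\end{equation}

If instead $\rho=1/H$, then $\mathsf a'=\mathsf a$, and \eqref{Hprime} gives $\frac d{dt}\int H^2=8\pi-2\mathsf a-\frac12\int H^2-2\cE$. The result is Geroch's formula
\begin{equation}\label{geroch}
\frac d{dt}\mH=\frac{\mathsf a^{1/2}}{32\pi^{3/2}}\,\cE .
\end{equation}

\end{document}
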